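\documentclass[conference,onecolumn,10pt,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep}

\title{When Quantum CPM-LDPC Codes\\Attain the Minimum-Distance Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider CSS codes whose two check matrices are full $J\times L$ arrays of circulant permutation matrices (CPMs), with $L>2J$. Their quantum distance is at most $(J+1)!$. Classical codes of this format reach the same bound at every row weight, and Kasai asked for a quantum counterpart. We show that the quantum bound is attainable for every $J$, but that the row weight needed for attainment at all large lift sizes is $\exp(J^{1+o(1)})$. For every even $L\ge J^{CJ}$, one pair of integer exponent matrices gives quantum distance $(J+1)!$ at all large lift sizes. For $L<\exp(cJ/\log J)$, no code with a large prime lift size does so. At a fixed design rate, every such code without 4-cycles has distance at most $(\log J)^{O(J)}$, whatever its lift size. Finally, with 4-cycles allowed, we construct degenerate codes of design rate arbitrarily close to $1/2$ and distance $2^{\Omega(\sqrt L)}$, and codes of design rate arbitrarily close to $1$ whose distance is superpolynomial in the check weight $L$.
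\end{abstract}

\section{Introduction}
A CPM-LDPC code is defined by a $J\times L$ array of $P\times P$ circulant permutation matrices (CPMs) with no zero block. Its column weight is $J$, its row weight is $L$, and $P$ is called the lift size. MacKay and Davey~\cite{mackay2001} showed that its minimum distance is at most
\[
 U=(J+1)!,
\]
and Smarandache and Vontobel~\cite{sv2012} extended the bound to general quasi-cyclic codes. Kasai~\cite{kasai2026} proved that it is sharp: for all $2\le J<L$, one integer exponent matrix gives distance $U$ for every large $P$.

That work was motivated by Calderbank--Shor--Steane (CSS) codes in which both check matrices have this format. Hagiwara and Imai~\cite{hagiwara2007} constructed such codes algebraically. Okada and Kasai~\cite{okada2026} described commutation by pair partitions (PP) of the block columns. They proved, under conditions on the ranks and the lift size, that $U$ also bounds the quantum distance; see also Lee et al.~\cite{lee2026}. Their computer searches reach $U=24$ for $J=3$ and $L=8,10$. For $J=4$, where $U=120$, a code with $L=10$ and distance between 34 and 70 is given in~\cite{kasai2026ext}. To our knowledge, no code attaining the quantum bound was known for any $J\ge4$. A general attainment theorem is posed as an open problem in~\cite[Appendix~D]{kasai2026}, where two difficulties are identified. Commutation makes the exponents dependent. Also, when $L<U$, the check kernels contain stabilizers of weight below $U$, which must be separated from logical operators.

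We show that the quantum answer depends on the row weight. Let $L_0(J)$ be the least even integer greater than $2J$ such that, for every even $L\ge L_0(J)$, the quantum bound is attained for all sufficiently large $P$. The direct analogue of the classical theorem would be $L_0(J)=2J+2$. We prove instead that, for absolute constants $c,C>0$,
\begin{equation}
 \exp(cJ/\log J)\le L_0(J)\le\exp(CJ\log J).
 \label{eq:threshold}
\end{equation}
Section~\ref{sec:attain} gives the construction behind the upper bound, and Section~\ref{sec:necessary} proves the lower bound. Thus attainment forces the design rate $1-2J/L$ to approach one very quickly.

Section~\ref{sec:rate} asks what is possible at a fixed design rate. Without 4-cycles, the quantum distance is at most $(\log J)^{O(J)}=U^{o(1)}$, although classical codes of the same shape reach $U$. In the other direction, we construct codes with 4-cycles whose distance is exponential in $\sqrt L$. For these codes we prove that every low-weight kernel vector is a stabilizer, which is the kind of classification requested in~\cite{kasai2026}.

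Both constructions start from matrices of monomials and pass to finite lifts by the cycle argument of~\cite{kasai2026}. The first uses a graph of large girth to control the repetitions of indeterminates caused by commutation. It needs an extension of the term-count theorem of Draisma, Kahle, and Wiersig~\cite{dkw2023} to matrices with repeated entries, which is proved in Appendix~\ref{app:thin}. The second combines generalized bicycle matrices~\cite{kovalev2013} by a product that creates no zero blocks. Its analysis adapts the restriction argument of Tillich and Z\'emor~\cite{tillich2014}. The lower bound in \eqref{eq:threshold} applies the rainbow-cycle theorem of Alon et al.~\cite{alon2025} to the pairing graphs introduced in~\cite{okada2026}.

The constants and lift sizes in these results are large, and we do not propose the codes for implementation. The results describe what the array format can achieve as the column weight grows. Logarithms are natural, and $c,C$ denote positive absolute constants that may differ between statements.

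\section{Preliminaries}
\label{sec:prelim}
We first write the quantum distance in polynomial form. We then give an upper bound that holds at every lift size, and a lemma that turns a code over indeterminates into finite codes.

\subsection{Code definition}
A \emph{CPM-CSS code of type $(J,L)$} is a pair $H_X,H_Z$ of full $J\times L$ arrays of $P\times P$ CPMs with $H_XH_Z^\T=0$ over $\F_2$. Throughout, $J\ge2$ and $L>2J$, so the rate is at least $1-2J/L>0$. The quantum distance $d_Q$ is the least weight of a vector that lies in the kernel of one check matrix and outside the row space of the other.

Identify circulant matrices with elements of $R_P=\F_2[x]/(x^P-1)$. Let $E=(e_{i\ell})$ list the shifts of $H_X$, and let $F=(f_{j\ell})$ list the negatives of the shifts of $H_Z$. Put $A=(x^{e_{i\ell}})$ and $B=(x^{f_{j\ell}})$. Transposing a CPM negates its shift, so commutation reads $AB^\T=0$.

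More generally, a \emph{monomial pair} over $R_P$, or over a ring of Laurent polynomials with binary coefficients, is a pair of $J\times L$ matrices of monomials with $AB^\T=0$. The weight of a vector is the total number of terms in its components. Define
\begin{equation}
 d(A,B)=\min\{\wt(c):Ac=0,\ c\notin\im B^\T\}.
 \label{eq:distance}
\end{equation}
Since $x\mapsto x^{-1}$ preserves weights, $d_Q=\min\{d(A,B),d(B,A)\}$.

The $L$ monomials in each entry of $AB^\T$ must cancel in pairs. Hence $L$ is even, and for all $i,j$ there is a fixed-point-free involution $\pi_{ij}$ of the block columns such that
\begin{equation}
 e_{i\ell}-e_{i\ell'}=f_{j\ell'}-f_{j\ell}\quad\text{in }\Z/P\Z,
 \qquad \ell'=\pi_{ij}(\ell).
 \label{eq:pp}
\end{equation}
These are the PP equations of~\cite{okada2026}, so every CPM-CSS code has a PP description.

\subsection{An upper bound at every lift size}
Write $A_{I,S}$ for the submatrix on rows $I$ and columns $S$, and $A_S$ when all rows are kept. If $|I|=r$ and $|S|=r+1$, the \emph{cofactor vector} of $A_{I,S}$ has component $\det A_{I,S\setminus\{\ell\}}$ at $\ell\in S$ and is zero elsewhere~\cite{mackay2001,sv2012}. Its weight is at most $(r+1)!$. By Laplace expansion, it lies in $\ker A$ if $A_S$ has no nonzero minor of size $r+1$. The next lemma shows that some cofactor vector is a logical operator, without the rank and size conditions of~\cite{okada2026}.

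\begin{lemma}[Upper bound on the quantum distance]
\label{lem:upper}
Let $\Sigma\subseteq\Z/P\Z$ be the set of sums formed by taking one entry from each row of $E$. Then $d_Q\le\min\{U,(J+1)|\Sigma|\}$.
\end{lemma}
\begin{IEEEproof}
Let $\Delta=\det A_{I,S}$ be a nonzero minor over $R_P$ of the largest possible size $r$. The cofactor vectors of $A_{I,S\cup\{\ell\}}$, for $\ell\notin S$, lie in $\ker A$. Each has weight at most $U$. Each also has weight at most $(J+1)|\Sigma|$, because the exponents in a minor lie in a translate of $\Sigma$.

Suppose that all these vectors lie in $\im B^\T$. The ring $R_P$ is a quotient of a principal ideal domain, so every submodule of $\im B^\T$ is generated by $J$ elements. Projection onto the coordinates outside $S$ maps the module generated by our vectors onto $(\Delta R_P)^{L-r}$. This module needs $L-r>J$ generators, as is seen by reducing modulo a maximal ideal containing the annihilator of $\Delta$. This is a contradiction.
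\end{IEEEproof}

\subsection{From indeterminates to finite lifts}
The following lemma uses the graph of a codeword from~\cite[Sections~II--IV]{kasai2026}. We include the proof because stabilizers have to be taken into account.

\begin{lemma}[Specialization]
\label{lem:special}
Let $(A,B)$ be a monomial pair over $\F_2[w_0^{\pm1},\ldots,w_{m-1}^{\pm1}]$ in which all exponents are 0 or 1. Suppose that $d(A,B)$ and $d(B,A)$ are at least an integer $D\ge2$, and substitute $w_k=x^{\theta_k}$.
\begin{enumerate}[label=\arabic*)]
\item If $\theta_k=D^k$, then $d_Q\ge D$ for every $P\ge D^m$.
\item If the $\theta_k$ are independent and uniform in $\Z/P\Z$, then $\Pr[d_Q<D]\le(2D)^{m+1}/P$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $r\in\Z^m$, put $\phi(r)=\sum_kr_k\theta_k\bmod P$. Consider the condition that $\phi(r)\ne0$ whenever $0<\|r\|_\infty<D$. It holds in 1), because the leading digit dominates and so $0<|\sum_kr_kD^k|<D^m$. In 2), each of the at most $(2D)^m$ vectors violates it with probability $\gcd(P,r_0,\ldots,r_{m-1})/P\le D/P$.

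Assume the condition, and let $c\in\ker H_X$ have weight less than $D$. At each check, pair the incident 1-positions of $c$ and join each pair by an edge. Every connected component of this graph is a kernel vector. It suffices to show that each is a stabilizer, so assume that the graph is connected.

Let $\ell_u$ be the block column of position $u$, and let $a_{i\ell}$ be the exponent vector of $A_{i\ell}$. Choose a spanning tree, and shift $c$ so that the root has lift index zero. Assign $0$ to the root and $r_u\in\Z^m$ to the other positions so that
\begin{equation}
 r_u+a_{i\ell_u}=r_v+a_{i\ell_v}
 \label{eq:edge}
\end{equation}
for each tree edge $uv$ coming from block row $i$. Then $\phi(r_u)$ is the lift index of $u$. For any other edge, the difference of the two sides of \eqref{eq:edge} lies in $\ker\phi$. It is a sum, around a cycle, of fewer than $D$ vectors with entries in $\{0,\pm1\}$, so it is zero.

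Hence the vector with components $p_\ell=\sum_{u:\ell_u=\ell}w^{r_u}$ satisfies $Ap=0$ and $\wt(p)<D$. Therefore $p\in\im B^\T$, and substitution shows that $c$ lies in the row space of $H_Z$. The other side is symmetric.
\end{IEEEproof}

\section{Construction attaining the bound}
\label{sec:attain}
The entries of a monomial pair cannot be independent indeterminates, because of \eqref{eq:pp}. We arrange instead that few repetitions are visible in any set of fewer than $U$ columns. For a matrix whose entries are single indeterminates, the \emph{incidence graph} has a vertex for each column and each indeterminate, and an edge for each entry.

\begin{definition}[Thin graph]
\label{def:thin}
For a given $J$, a graph is \emph{thin} if its girth is at least $2\cdot8!\,(J+1)$ and every subgraph with $v$ vertices, $1\le v\le JU$, has fewer than $12v/11$ edges.
\end{definition}

A disjoint union of thin graphs is thin. Lemma~\ref{lem:thin} shows that a matrix with a thin incidence graph has no nonzero kernel vector of weight below $U$. Lemma~\ref{lem:graphs} supplies thin graphs of size $J^{O(J)}$. It remains to make two such matrices commute.

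\begin{theorem}[Attainment of the quantum bound]
\label{thm:attain}
Let $J\ge2$, and let $L\ge J^{CJ}$ be even. There are integer $J\times L$ matrices $E,F$, independent of $P$, that define a CPM-CSS code with
\[
 d_Q=(J+1)!
\]
for every integer $P\ge U^L$.
\end{theorem}
\begin{IEEEproof}
\emph{1) Form a monomial pair from a graph.} Let $\Gamma$ be a thin bipartite graph with $n$ vertices on each side, whose edges are partitioned into $J$ perfect matchings. Let $\alpha_i$ be the involution that sends each vertex to its partner in matching $i$. Index columns by the ordered pairs $(u,v)$ of vertices on the same side. Take an indeterminate $w_{u,v}$ for each ordered pair on opposite sides. There are $2n^2$ of each. Put
\begin{equation}
 A_{i,(u,v)}=w_{\alpha_iu,\,v},\qquad B_{j,(u,v)}=w_{u,\,\alpha_jv}.
 \label{eq:construction}
\end{equation}
The distinct columns $(u,v)$ and $(\alpha_iu,\alpha_jv)$ both contribute $w_{\alpha_iu,v}\,w_{u,\alpha_jv}$ to entry $(i,j)$ of $AB^\T$. Hence $AB^\T=0$. The incidence graph of $A$ is a disjoint union of copies of $\Gamma$, one for each $v$. The incidence graph of $B$ has one copy for each $u$. Both are therefore thin.

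\emph{2) Obtain every large even row weight.} By Lemma~\ref{lem:graphs}, we can take $n$ to be a power $n_2$ of 2, or a power $n_3$ of 3, each at most $J^{O(J)}$. Every integer $L/2\ge n_2^2n_3^2$ is a nonnegative integer combination of the coprime numbers $n_2^2$ and $n_3^2$. Place the corresponding copies of \eqref{eq:construction} side by side, with disjoint sets of indeterminates. This gives a monomial pair with $L$ columns, $L$ indeterminates, and thin incidence graphs.

\emph{3) Determine the distance.} Lemma~\ref{lem:thin} gives $d(A,B)\ge U$ and $d(B,A)\ge U$. Lemma~\ref{lem:special}, with $D=U$ and $m=L$, gives $d_Q\ge U$. Equality follows from Lemma~\ref{lem:upper}.
\end{IEEEproof}

The second part of Lemma~\ref{lem:special} gives the random version.

\begin{corollary}[Random exponents]
Replace the $L$ indeterminates of this construction by independent uniform CPMs. The check matrices always commute, and $d_Q=(J+1)!$ with probability $1-O_{J,L}(P^{-1})$.
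\end{corollary}

\section{Row weight required for attainment}
\label{sec:necessary}
The codes of Theorem~\ref{thm:attain} have no nonzero stabilizer of weight below $U$, so they necessarily have $L\ge U$. The examples for $J=3$ in~\cite{okada2026} show that degenerate codes can do better. We now prove that a nearly exponential row weight is required even when degeneracy is allowed.

An edge coloring is \emph{proper} if edges sharing a vertex have different colors, and a cycle is \emph{rainbow} if all its edges have different colors. We use the following result~\cite[Theorem~1.1]{alon2025}: every properly edge-colored graph on $n\ge3$ vertices with average degree at least $C\log n\log\log n$ contains a rainbow cycle.

\begin{theorem}[Necessary row weight]
\label{thm:necessary}
Suppose that $P$ has no prime factor at most $(5J)^{2JL}$. If a CPM-CSS code of type $(J,L)$ and lift size $P$ has $d_Q=(J+1)!$, then
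\[
 L\ge\exp(cJ/\log J).
\]
\end{theorem}
The hypothesis holds for every sufficiently large prime $P$, so Theorems~\ref{thm:attain} and~\ref{thm:necessary} together give \eqref{eq:threshold}.

\begin{IEEEproof}
\emph{1) Pass to integer exponents.} We use the standard rectification argument; see~\cite{bilu1998}. By Dirichlet's simultaneous approximation theorem, there is $1\le q\le(5J)^{2JL}$ such that every entry of $qE$ and $qF$ is congruent modulo $P$ to an integer of absolute value at most $P/(5J)$. Since $q$ is coprime to $P$, the map $x\mapsto x^q$ is a weight-preserving automorphism of $R_P$. We may therefore assume that $E,F$ consist of such integers.

Regard $A,B$ as matrices over $\F_2[x^{\pm1}]$, and take ranks over the field $\F_2(x)$. A sum of products of at most $2J$ entries has exponents of absolute value less than $P/2$. Reduction to $R_P$ therefore does not change its number of terms.

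\emph{2) Recognize logical operators.} Call a set $T$ of $J$ columns \emph{$B$-full} if $\rank B_T=\rank B$, and define $A$-full sets in the same way. Let $T$ be $B$-full, and let $c\in\ker A$ be a nonzero cofactor vector that vanishes on $T$. We claim that $\wt(c)\ge U$.

Put $\rho=\rank B$. Choose a nonzero minor $\Delta$ of $B_T$ of size $\rho$, and a column $\ell$ with $c_\ell\ne0$. After $c$ is appended to $B$ as a row, $c_\ell\Delta$ is a minor of size $\rho+1$. It remains nonzero in $R_P$ by step 1. If $c$ belonged to $\im B^\T$ over $R_P$, this minor would be a combination of minors of $B$ of size $\rho+1$, and hence zero. Thus $c$ is a logical operator, and the claim follows from $d_Q=U$.

\emph{3) Show that no maximal minor has a cancellation.} Let $T$ be $B$-full, and let $S$ be a disjoint set of $J$ columns. If $A_S$ had rank $r<J$, then a nonzero minor of size $r$ and one further column of $S$ would give a nonzero cofactor vector in $\ker A$ of weight at most $J!$. This contradicts step 2. Hence $A_S$ is nonsingular, and $S$ is $A$-full. The same implication holds with $A$ and $B$ interchanged.

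Since $L\ge2J+1$, two sets of $J$ columns that differ in one element are both disjoint from a third such set. Thus, if one of the two is $B$-full, so is the other. A $B$-full set exists, so every set of $J$ columns is $B$-full, and every $J\times J$ minor of $A$ is nonzero. Step 2 now applies to the cofactor vector on any $J+1$ columns. Its weight must be $U$, so the $J!$ terms in the expansion of every $J\times J$ minor of $A$ are distinct in $R_P$.

\emph{4) Exclude rainbow cycles.} Fix a row $j$ of $F$. On the $L$ block columns, join $\ell$ and $\pi_{ij}(\ell)$ by an edge of color $i$. Each color is a perfect matching. Suppose that $\ell_0,\ldots,\ell_k=\ell_0$ is a cycle with distinct colors $i_0,\ldots,i_{k-1}$, where two parallel edges count as a cycle with $k=2$. Summing \eqref{eq:pp} around it gives
\[
 \sum_{s=0}^{k-1}e_{i_s\ell_s}\equiv\sum_{s=0}^{k-1}e_{i_s\ell_{s+1}}\pmod P.
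\]
The two sides come from different bijections between the same $k$ rows and the same $k$ columns. Extending both bijections in the same way gives two equal terms of a $J\times J$ minor, contrary to step 3.

The graph is therefore simple, $J$-regular, and has no rainbow cycle. Hence $J<C\log L\log\log L$. Either $\log L>J$, or $\log\log L\le\log J$ and $\log L>J/(C\log J)$.
\end{IEEEproof}

The hypothesis on $P$ is used only in step 1. For fixed integer matrices $E,F$, that step is unnecessary once $P$ is large, so the conclusion then covers composite $P$ as well.

\section{Distance at a fixed rate}
\label{sec:rate}
Theorem~\ref{thm:necessary} does not say how far below $U$ the distance falls when $L$ is proportional to $J$. We first show that, without 4-cycles, almost all of the exponent of $U$ is lost. We then show that the array format still allows distances far above the check weight.

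\subsection{Upper bound}
Let $\mu$ be the largest number of rows in which the difference of two distinct columns of $E$, or of two distinct columns of $F$, takes the same value modulo $P$. Both Tanner graphs are free of 4-cycles exactly when $\mu=1$~\cite{fossorier2004}.

\begin{theorem}[Upper bound at small row weight]
\label{thm:rate}
For $J\ge3$ and every lift size, a CPM-CSS code of type $(J,L)$ satisfies
\begin{equation}
 d_Q\le\mu^J(\log J)^{CL}.
 \label{eq:rate}
\end{equation}
In particular, if $L=O(J)$ and there are no 4-cycles, then $d_Q\le(\log J)^{O(J)}=U^{o(1)}$.
\end{theorem}
\begin{IEEEproof}
We use \eqref{eq:pp} to write the entries of $E$ as short sums over a small set, and then apply Lemma~\ref{lem:upper}. We may assume that $J$ is large and $J/(4\mu)\ge(\log J)^4$. Otherwise the right side of \eqref{eq:rate} exceeds $U$ for a suitable $C$.

\emph{1) Express many rows through few rows.} Let $2\le b\le J/(4\mu)$ and $t=\lceil10\log b\rceil$. We claim that, for any $m$ rows of one exponent matrix, there are at most $t$ rows of the other and a set $G\subseteq\Z/P\Z$ with
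\begin{equation}
 |G|\le mL(2+\log b)/b
 \label{eq:generators}
\end{equation}
that have the following property. Every entry of the $m$ rows is an element of $G$ plus a signed sum of at most $2t$ entries of the $t$ rows.

By symmetry, let the $m$ rows belong to $E$. We use random doubling, as in~\cite{erdos1965}. Choose rows $j_1,\ldots,j_t$ of $F$ independently and uniformly. For a position $(i,\ell)$ in the $m$ rows, put
\[
 V_0=\{\ell\},\qquad V_s=V_{s-1}\cup\pi_{ij_s}(V_{s-1}).
\]
By \eqref{eq:pp}, for each $\ell'\in V_t$ the difference $e_{i\ell}-e_{i\ell'}$ is a signed sum of at most $2t$ entries of the chosen rows. Also by \eqref{eq:pp}, two given columns are paired by $\pi_{ij}$ for at most $\mu$ values of $j$. For a set $V$ with $|V|<b$, the expected size of $V\cap\pi_{ij}(V)$ is therefore at most $|V|^2\mu/J\le|V|/4$. Until the size reaches $b$, each step thus multiplies it by at least $3/2$ with conditional probability at least $1/2$. Since $(3/2)^{t/4}\ge b$, comparison with a binomial variable and Hoeffding's inequality give
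\[
 \Pr[|V_t|<b]\le\exp(-t/8)\le1/b.
\]

Mark each position of the $m$ rows independently with probability $(\log b)/b$. Call $(i,\ell)$ uncovered if no position $(i,\ell')$ with $\ell'\in V_t$ is marked. This has probability at most $2/b$. Let $G$ consist of the entries at marked or uncovered positions. Its expected size satisfies \eqref{eq:generators}, which proves the claim.

\emph{2) Iterate.} Apply the claim to all rows of $E$ with $b=J/(4\mu)$. This gives a set $G_0$ of size $O(\mu L\log J)$ and $m_1=O(\log J)$ rows of $F$. While $m_s$ exceeds a sufficiently large absolute constant, apply the claim to the current $m_s$ rows with $b=m_s^3$. This is allowed because $m_1^3\le(\log J)^4$. It gives a set $G_s$ of size at most $L/m_s$ and $m_{s+1}\le\sqrt{m_s}$ rows of the other matrix.

Let $G_*$ be the union of the sets $G_s$ with $s\ge1$ and the entries of the final rows. Then $|G_*|=O(L)$. Successive substitution writes every entry of $E$ as one element of $G_0$ plus a signed sum of at most $\prod_s(2m_s+1)=(\log J)^{O(1)}$ elements of $G_*$.

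\emph{3) Count the sums.} An element of $\Sigma$ is determined by a multiset of $J$ elements of $G_0$ and a multiset of at most $J(\log J)^{O(1)}$ elements of $G_*\cup(-G_*)$. Choose an integer $N=\Theta(L)$ with $N\ge2|G_*|$. Using $\binom ab\le(3a/b)^b$ and $(L/J)^J\le\exp(L)$, we obtain
\[
 |\Sigma|\le\binom{|G_0|+J}{J}\binom{N+J(\log J)^{O(1)}}{N}
 \le\mu^J(\log J)^{O(L)}.
\]
Lemma~\ref{lem:upper} gives \eqref{eq:rate}.
\end{IEEEproof}

\subsection{Degenerate codes}
A distance above $L$ requires showing that all low-weight kernel vectors are stabilizers. We start with a pair of design rate zero in which \emph{every} kernel vector is a stabilizer. We split its columns unevenly and take Kronecker powers of the two parts. The uneven split produces a positive rate.

\begin{theorem}[Distance superpolynomial in the check weight]
\label{thm:degenerate}
Let $n$ be odd, $1\le k<n$, and $t\ge2$. Put
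\[
 J=n^t,\qquad L=(2n-k)^t+k^t.
\]
Then $L>2J$, and there are explicit integer matrices $E,F$ that define a CPM-CSS code of type $(J,L)$ with $d_Q\ge2^k$ for every integer $P\ge2^{2knt}$.
\end{theorem}

Fix $t$ and a small $\varepsilon>0$, and take $k=\lfloor\varepsilon n\rfloor$. Then $L/J$ tends to $(2-\varepsilon)^t+\varepsilon^t$. Hence, for each $\rho<1-2^{1-t}$, there are codes of design rate at least $\rho$ with $L\le2^tJ$ and $d_Q\ge2^{\Omega(L^{1/t})}$. For example, $(n,k,t)=(41,20,2)$ gives $L=4244$, rate above $1/5$, and $d_Q\ge2^{20}$.

\begin{IEEEproof}
\emph{1) Construct a pair without logical operators.} Let $C_a=(a_{i-\ell})$ and $C_b=(b_{i-\ell})$ be $n\times n$ circulant matrices in $2n$ indeterminates. They commute, so the generalized bicycle matrices~\cite{kovalev2013}
\[
 A_1=(C_a\ \ C_b),\qquad B_1=(C_b^\T\ \ C_a^\T)
\]
form a monomial pair. We claim that, over the Laurent polynomial ring,
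\begin{equation}
 \ker A_1=\im B_1^\T.
 \label{eq:exact}
\end{equation}
It suffices to consider polynomial vectors. Since $n$ is odd, a constant matrix over the algebraic closure $\overline{\F}_2$ diagonalizes both $C_a$ and $C_b$. The kernel equation splits into $n$ equations $\hat a\,p+\hat b\,q=0$. Here $\hat a,\hat b$ are nonzero linear forms in disjoint sets of indeterminates, so they are coprime and $(p,q)$ is a polynomial multiple of $(\hat b,\hat a)$. A kernel vector therefore equals $B_1^\T u$ for some $u$ with coefficients in $\overline{\F}_2$. Applying an $\F_2$-linear projection onto $\F_2$ to these coefficients proves \eqref{eq:exact}.

\emph{2) Split the columns.} Write $A_1=(A''\ \ A')$ and $B_1=(B''\ \ B')$, where $A'',B''$ consist of the first $k$ columns. The map $A''$ is injective because $\det C_a\ne0$. By \eqref{eq:exact}, a nonzero vector in $\ker A'$, preceded by $k$ zeros, has the form $(C_bu,C_au)$ with $u\ne0$. The first $k$ components of $C_bu$ then vanish, and Lemma~\ref{lem:circulant} gives
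\begin{equation}
 \wt(v)\ge2^k\qquad\text{for all }0\ne v\in\ker A'.
 \label{eq:short}
\end{equation}

\emph{3) Take Kronecker powers.} Using a separate set of indeterminates in each of the $t$ factors, put
\begin{equation}
 A=\bigl(A'^{\otimes t}\ \ A''^{\otimes t}\bigr),\qquad
 B=\bigl(B'^{\otimes t}\ \ B''^{\otimes t}\bigr).
 \label{eq:product}
\end{equation}
These are $J\times L$ matrices of monomials with exponents 0 or 1, and $L>2J$ by strict convexity. The identity $A_1B_1^\T=0$ says that $A'B'^\T=A''B''^\T$. The two parts of $AB^\T$ are the $t$th Kronecker powers of these equal matrices, so $AB^\T=0$. Since the sets of indeterminates are disjoint, the Kronecker powers in \eqref{eq:product} are tensor products of linear maps between vector spaces over $\F_2$.

\emph{4) Classify the low-weight kernel vectors.} Let $c=(c',c'')\in\ker A$ have weight less than $2^k$. Each term of $c'$ is a tensor product of $t$ vectors of weight one. Let $V_s$ be the $\F_2$-span of those occurring in factor $s$. Then $c'\in V_1\otimes\cdots\otimes V_t$. Every vector of $V_s$ has weight less than $2^k$, so $A'$ is injective on $V_s$ by \eqref{eq:short}.

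Put $W_s=\{v\in V_s:A'v\in\im A''\}$. Intersections of tensor products of subspaces can be taken factor by factor, so
\[
 A'^{\otimes t}c'=A''^{\otimes t}c''
 \in\bigotimes_s(A'V_s\cap\im A'')=\bigotimes_sA'W_s.
\]
Injectivity gives $c'\in\bigotimes_sW_s$. By \eqref{eq:exact}, $W_s\subseteq\im B'^\T$, so $c'=(B'^\T)^{\otimes t}u$ for some $u$. Now $c+B^\T u$ lies in $\ker A$ and has first part zero. Since $A''^{\otimes t}$ is injective, its second part is also zero. Hence $c\in\im B^\T$, and $d(A,B)\ge2^k$.

The substitution $(a_i,b_i)\mapsto(b_{-i},a_{-i})$ in every factor interchanges $A$ and $B$, so $d(B,A)\ge2^k$ as well. Lemma~\ref{lem:special}, with $D=2^k$ and $m=2nt$, completes the proof.
\end{IEEEproof}

\section{Conclusion}
The bound $(J+1)!$ on the quantum distance of CPM-CSS codes is sharp for every column weight $J$. In contrast with the classical case, attainment at all large lift sizes requires row weight $\exp(J^{1+o(1)})$. At a fixed rate, codes without 4-cycles have distance $U^{o(1)}$, while the format admits degenerate codes whose distance is superpolynomial in the check weight.

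Several gaps remain. The bounds on $\log L_0(J)$ in \eqref{eq:threshold} differ by a factor of order $\log^2J$, and they do not decide small cases such as $(J,L)=(4,12)$. Theorem~\ref{thm:necessary} does not exclude attainment by exponents that depend on $P$ and exploit its small prime factors. At a fixed rate, the bounds of Theorems~\ref{thm:rate} and~\ref{thm:degenerate} do not match. The matrices \eqref{eq:product} have 4-cycles, and we do not know whether superpolynomial distance is possible without them.

\appendices
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\section{Term count for matrices with repeated indeterminates}
\label{app:thin}
If $Z$ has $J$ rows and its entries are independent indeterminates, every nonzero Laurent polynomial vector in $\ker Z$ has weight at least $U$. This is~\cite[Lemma~A.1]{kasai2026}, a consequence of~\cite[Theorem~3.1]{dkw2023}. We extend it as follows.

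\begin{lemma}[Term count for a thin incidence graph]
\label{lem:thin}
Let $A$ be a matrix with $J$ rows whose entries are indeterminates and whose incidence graph is thin. Every nonzero Laurent polynomial vector in $\ker A$ has weight at least $U$.
\end{lemma}

We will show that each nonzero component of a low-weight kernel vector has at least $J!/8!$ terms. Few columns can then be involved, and the girth reduces the problem to independent indeterminates. The bound on a component comes from an expansion along columns, in the spirit of the expansion along rows in~\cite{dkw2023}.

Let $K=\F_2(\lambda_0,\ldots,\lambda_{J-1})$, where the $\lambda_i$ are new indeterminates. Let $M$ be a matrix whose rows are indexed by a subset of $\{0,\ldots,J-1\}$ and whose entries are zeros or indeterminates from a list $w$. Column $k$ defines the linear form $h_k=\sum_i\lambda_iM_{ik}\in K[w]$. Call $M$ \emph{free} if these forms are linearly independent over $K$. Let $\mathcal I(M)$ be the set of polynomials in $\F_2[w]$ that lie in the ideal of $K[w]$ generated by the $h_k$. Let $\nu(M)$ be the least number of terms of a nonzero member of $\mathcal I(M)$, or $\infty$ if there is none. A nonzero entry is \emph{private} if its indeterminate occurs only once in $M$, and \emph{shared} otherwise. Write $M^{(j)}$ for $M$ with row $j$ deleted.

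\begin{lemma}[Expansion along a column]
\label{lem:expand}
Let $T\ne\emptyset$ be the set of rows in which column $\ell$ has private entries. Obtain $M'$ by deleting column $\ell$, and $M^\circ$ by replacing the private entries of that column by zeros. Let $T'\subseteq T$ be such that $M^{(j)}$ is free for all $j\in T'$. Then
\begin{equation}
 \nu(M)\ge\min\Bigl\{\nu(M'),\ \tau+\sum_{j\in T'}\nu(M'^{(j)})\Bigr\}
 \label{eq:expand}
\end{equation}
for each of the following choices of $\tau$:
\begin{enumerate}[label=\alph*)]
\item $\tau=0$;
\item $\tau=\nu(M^\circ)$, if $M^\circ$ is free;
\item $\tau=\nu(M'^{(p)})$, if column $\ell$ has exactly one shared entry, in row $p$, and both $M^\circ$ and $M^{(p)}$ are free.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $y=(y_j)_{j\in T}$ be the private entries of column $\ell$, and let $w'$ be the other indeterminates. Then $h_\ell=h^\circ+\sum_{j\in T}\lambda_jy_j$ with $h^\circ\in K[w']$. The quotient $\mathcal D=K[w']/(h_k:k\ne\ell)$ is a polynomial ring over $K$. A bar denotes the image in $\mathcal D[y]$.

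Take $0\ne f=\sum_\alpha f_\alpha(w')y^\alpha\in\mathcal I(M)$. If $\bar f=0$, every $f_\alpha$ lies in $\mathcal I(M')$, so $f$ has at least $\nu(M')$ terms. Otherwise $\bar f=\bar h_\ell g$ for a nonzero $g\in\mathcal D[y]$.

The exponent vectors of $\bar h_\ell$, as a polynomial in $y$, are the unit vectors and possibly zero. They are vertices of a simplex. For each such vector $\epsilon$, we can therefore choose a translation-invariant total order on $\Z^T$ in which $\epsilon$ is the largest of them. Let $\beta(\epsilon)$ be the largest exponent vector of $g$ in that order. Since $\mathcal D$ is a domain, the leading exponent vector of $\bar f$ is $\alpha(\epsilon)=\epsilon+\beta(\epsilon)$. If $\epsilon'\ne\epsilon$, then $\epsilon>\epsilon'$ and $\beta(\epsilon)\ge\beta(\epsilon')$ in the order chosen for $\epsilon$. Thus the $\alpha(\epsilon)$ are distinct, and the term counts of the nonzero polynomials $f_{\alpha(\epsilon)}$ can be added.

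If $\epsilon$ is the unit vector of $j\in T'$, then
\begin{equation}
 \bar f_{\alpha(\epsilon)}=\lambda_jg_{\beta(\epsilon)}.
 \label{eq:leading}
\end{equation}
We justify setting $\lambda_j=0$ in this identity. Let $\mathcal O\subset K$ be the valuation ring of fractions whose denominator is not divisible by $\lambda_j$. Since $M^{(j)}$ is free, the forms $h_k$ remain independent modulo $\lambda_j$. Hence $\mathcal O[w']/(h_k:k\ne\ell)$ is a polynomial ring over $\mathcal O$, and $\bar h_\ell$ is nonzero modulo $\lambda_j$. By Gauss's lemma, $g$ has coefficients in this ring. Reducing \eqref{eq:leading} modulo $\lambda_j$ gives $f_{\alpha(\epsilon)}\in\mathcal I(M'^{(j)})$. This proves a).

If $M^\circ$ is free, then $\bar h^\circ\ne0$, so $\epsilon=0$ also occurs. The identity $\bar f_{\alpha(0)}=\bar h^\circ g_{\beta(0)}$ gives $f_{\alpha(0)}\in\mathcal I(M^\circ)$, proving b). In case c), $h^\circ=\lambda_pM_{p\ell}$, and reduction modulo $\lambda_p$ as above gives $f_{\alpha(0)}\in\mathcal I(M'^{(p)})$.
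\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:thin}]
All column sets $S$ below have fewer than $U$ elements.

\emph{1) Find columns with few shared entries.} We claim that every submatrix $M=A_{I,S}$ with $S\ne\emptyset$ has one of the following properties, where sharing is measured within $M$:
\begin{enumerate}[label=(\roman*)]
\item some column has at most one shared entry;
\item two columns have exactly two shared entries each, and have a common indeterminate that occurs in no other column.
\end{enumerate}
Suppose not, and consider the incidence graph of $M$ with the private indeterminates removed. It has $v\le JU$ vertices and minimum degree at least two. No path column--indeterminate--column consists of vertices of degree two. Thus no component is a cycle, and at most three consecutive vertices have degree two. Suppressing the vertices of degree two leaves a multigraph with $b$ vertices and $t\ge3b/2$ edges. Then $v\le b+3t\le11t/3$. The number of edges of the original graph exceeds $v$ by $t-b\ge t/3\ge v/11$, contrary to thinness.

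\emph{2) Verify freeness.} Consider a nontrivial linear combination of the column forms of $A_{I,S}$. Applying step 1 to the columns that it uses shows that it involves at least $|I|-2$ indeterminates. If $|I|\ge5$, then $A_{I,S}$ is therefore free. It also remains free when all but one or two entries of a single column are replaced by zeros. This covers every freeness hypothesis in step 3.

\emph{3) Bound the number of terms.} Put
\[
 a_r=\frac{r!}{7!}\min\Bigl\{1,\frac17+\frac6r\Bigr\}.
\]
Direct calculation gives $a_r\ge r!/8!$ and $(r-1)a_{r-1}\le a_r\le ra_{r-1}$, as well as
\begin{equation}
 a_r\le\Bigl(r-\frac6{r-1}\Bigr)a_{r-1}\qquad(r\ge8).
 \label{eq:recurrence}
\end{equation}
We prove by induction on $|S|$, for all $I$ at once, that $M=A_{I,S}$ satisfies $\nu(M)\ge a_r$, where $r=|I|$. If $S$ is empty, then $\nu(M)=\infty$. If $r\le7$, then $a_r\le1$. Assume that neither holds.

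In case (i), part a) or c) of Lemma~\ref{lem:expand} gives $\nu(M)\ge\min\{a_r,ra_{r-1}\}=a_r$.

In case (ii), call the two columns $\ell,\ell'$, and let $p,q$ be the rows of the shared entries of $\ell$. Part b), applied to column $\ell$, gives
\begin{equation}
 \nu(M)\ge\min\{a_r,\ (r-2)a_{r-1}+\nu(M^\circ)\}.
 \label{eq:first}
\end{equation}
Let $N$ be $M^\circ$ with column $\ell'$ deleted. In $N$, column $\ell$ has two nonzero entries, at least one of which is private. The same is true in $N^{(j)}$ for $j\ne p,q$. Part a) or c), applied to this column, gives
\[
 \nu(N)\ge\min\{a_r,2a_{r-1}\}=2a_{r-1},\qquad
 \nu(N^{(j)})\ge\min\{a_{r-1},2a_{r-2}\}=2a_{r-2}.
\]
Now apply part a) to column $\ell'$ of $M^\circ$. It has at least $r-4$ private entries outside rows $p,q$, so
\[
 \nu(M^\circ)\ge\min\{2a_{r-1},\,2(r-4)a_{r-2}\}
 \ge\Bigl(2-\frac6{r-1}\Bigr)a_{r-1}.
\]
Together with \eqref{eq:recurrence} and \eqref{eq:first}, this completes the induction.

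\emph{4) Bound the number of columns.} Suppose that $Ac=0$ and $0<\wt(c)<U$. After multiplication by a monomial, $c$ is a polynomial vector. Let $S=\{\ell:c_\ell\ne0\}$. Then $\sum_{\ell\in S}h_\ell c_\ell=0$. If $J\ge8$, step 2 shows that $h_\ell$ lies outside the prime ideal generated by the other column forms of $A_S$. Hence $c_\ell\in\mathcal I(A_{S\setminus\{\ell\}})$, and $c_\ell$ has at least $J!/8!$ terms for each $\ell\in S$ by step 3. This bound is trivial when $J<8$. In both cases $|S|<8!\,(J+1)$, so the girth condition makes the incidence graph of $A_S$ a forest.

\emph{5) Reduce to independent indeterminates.} Introduce an indeterminate $t_\ell$ for each $\ell\in S$, and put $z_{i\ell}=t_\ell A_{i\ell}$. The exponent vectors of these monomials are the incidence vectors of the edges of a forest, so they are linearly independent. Thus $Z=(z_{i\ell})$ is a matrix of independent indeterminates, and it annihilates the vector $(c_\ell/t_\ell)_{\ell\in S}$.

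Separate the terms of this vector according to the cosets of the multiplicative group generated by the $z_{i\ell}$. Each part is annihilated by $Z$. Dividing a nonzero part by a coset representative gives a nonzero kernel vector over $\F_2[z_{i\ell}^{\pm1}]$ of weight less than $U$. This contradicts the bound quoted at the start of the appendix.
\end{IEEEproof}

\setcounter{theorem}{0}
\section{Existence of thin graphs}
We obtain the girth by an edge-switching argument of the type used by Erd\H{o}s and Sachs~\cite{erdos1963}. A random lift then gives the condition on small subgraphs.

\begin{lemma}[Thin graphs]
\label{lem:graphs}
For $J\ge2$ and $q\in\{2,3\}$, there is a thin bipartite graph that is the union of $J$ disjoint perfect matchings and has $n$ vertices on each side, where $n\le J^{O(J)}$ is a power of $q$.
\end{lemma}
\begin{IEEEproof}
\emph{1) Obtain the girth.} Put $g=2\cdot8!\,(J+1)$, and let $n_0$ be the least power of $q$ that is at least $2J^{g+1}$. Start with $n_0$ isolated vertices on each side. We build the matchings one after another, keeping the girth at least $g$.

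Suppose that the current matching is not perfect. If two unmatched vertices on opposite sides have distance at least $g$, join them. Otherwise fix unmatched vertices $u,v$ on opposite sides; every unmatched vertex is within distance $g$ of one of them. A ball of radius $g$ has fewer than $J^{g+1}$ vertices, so some vertex $u'$ on the side of $u$ has distance greater than $g$ from both. It is matched, say to $v'$. Replace $u'v'$ by $uv'$ and $u'v$. A new cycle contains either an old path from $\{u,v\}$ to $\{u',v'\}$, or an old path from $u'$ to $v'$ that avoids the deleted edge. Its length is therefore at least $g$. The matching has grown, and repetition gives a graph $\Gamma_0$ with $J$ perfect matchings.

\emph{2) Take a random lift.} Let $N$ be the least power of $q$ that is at least $(16n_0J^6U^4)^{11}$. Replace each vertex by $N$ vertices and each edge by an independent uniform perfect matching. This does not decrease the girth. Color each edge by the index of its matching in $\Gamma_0$.

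If the lift is not thin, it has a connected subgraph with $v\le JU$ vertices and exactly $m=\lceil12v/11\rceil\le2v$ edges. There are at most $(Jv^2)^m$ such edge-colored graphs on $v$ labeled vertices. By connectivity, each has at most $2n_0$ color-preserving maps to $\Gamma_0$. Each map has at most $N^v$ injective placements in the fibers, and a placement is realized with probability at most $(N-m)^{-m}\le(2/N)^m$. The failure probability is thus at most
\[
 \sum_{v=1}^{JU}2n_0(2Jv^2)^{2v}N^{-v/11}
 \le2n_0\sum_{v\ge1}(4n_0)^{-v}<1.
\]
Some lift is therefore thin, and $n=n_0N\le J^{O(J)}$.
\end{IEEEproof}

\setcounter{theorem}{0}
\section{Term count for circulant check equations}
It remains to prove the bound used in \eqref{eq:short}. We show that a component of the vector vanishes on a large union of subspaces. We then split its terms by the parity of an exponent, as in the univariate weight bounds of Massey, Costello, and Justesen~\cite{massey1973}.

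\begin{lemma}[Term count for a circulant matrix]
\label{lem:circulant}
Let $n$ be odd, $1\le k<n$, and $C_b=(b_{i-\ell})$. Let $u$ be a nonzero vector of binary Laurent polynomials in $b_0,\ldots,b_{n-1}$ and possibly further indeterminates. If the first $k$ components of $C_bu$ vanish, then $\wt(C_bu)\ge2^k$.
\end{lemma}
\begin{IEEEproof}
Take a nonzero coefficient of $u$ with respect to the further indeterminates, and multiply it by a monomial. This does not increase $\wt(C_bu)$, so we may assume that $u\in\F_2[b]^n$. The vector $\sigma=C_bu$ is nonzero because $\det C_b\ne0$.

Call a vector $(\zeta^i)_{0\le i<n}$ with $\zeta^n=1$ a character. The $n$ characters form a basis of $\overline{\F}_2^{\,n}$. Let $Y_s$ be the union of all subspaces spanned by $s$ characters. If $b$ is evaluated at a point in the span of $k$ characters, every column of $C_b$ lies in that span, and so does $\sigma(b)$. The first $k$ components of $\sigma(b)$ vanish, so the Vandermonde determinant gives $\sigma(b)=0$. Thus every component of $\sigma$ vanishes on $Y_k$.

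We prove by induction on $s\le k$ that a nonzero $f\in\F_2[b]$ vanishing on $Y_s$ has at least $2^s$ terms. A monomial does not vanish at a character, which proves the case $s=1$.

For $s\ge2$, choose $f$ with the fewest terms and, subject to that, the smallest degree. No coordinate vanishes identically on any of the subspaces forming $Y_s$. Hence no $b_i$ divides $f$, since otherwise $f/b_i$ would also vanish on $Y_s$. Similarly $f$ is not a square, since its square root would vanish on $Y_s$ and have the same number of terms. Some $b_i$ therefore has an odd exponent in one term and exponent zero in another. In characteristic two,
\[
 f_1=b_i\,\frac{\partial f}{\partial b_i},\qquad f_0=f+f_1
\]
collect the terms with odd and even exponent of $b_i$, respectively. Both are nonzero.

For $y\in Y_{s-1}$ and any character $\chi$, the line through $y$ in direction $\chi$ lies in $Y_s$. The derivative of $f$ at $y$ in that direction is zero. Since the characters span the whole space, all partial derivatives of $f$ vanish at $y$. Thus $f_1$ and $f_0$ both vanish on $Y_{s-1}$. Each has at least $2^{s-1}$ terms, and they have no term in common.
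\end{IEEEproof}

\end{document}
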